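\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{mainthm}{Theorem}
\newtheorem{mainprop}[mainthm]{Proposition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\mfU}{\mathfrak{U}}
\newcommand{\pf}{\noindent{\bf Proof}\hspace{7pt}}
\newcommand{\qed}{\hfill$\square$\medskip}

\title{Minimal polarized embeddings of shadow spaces and the big cell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The subject of this note is a theorem of Blok~\cite{Bl}. Let $G$ be an untwisted Chevalley group over a field $\FF$ and let $\Gamma$ be the $K$-shadow space of its building. The theorem says that the Weyl embedding of $\Gamma$ is polarized and that its minimal polarized quotient is the irreducible module $L(\lambda_K)_\FF$.

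We give a short proof, valid over every field. It rests on one linear functional, the Bruhat decomposition and a geometric series. It needs neither the contravariant form nor the theorems on connectedness of hyperplane complements.

We also show that the formula for the polar radical in~\cite{Bl} needs a correction in the small cases that the proof given there does not reach. Read literally, it makes the theorem false for $B_4(\FF_2)$ with $K=\{1,3,4\}$.

\medskip\noindent
Mathematics Subject Classification: Primary 51E24; Secondary 20G05, 20G15.
\end{abstract}

\section{Introduction and preliminaries}

\subsection{Basic definitions}

\paragraph{Embeddings}
An \emph{embedding} $e$ of a point-line geometry in a vector space $V$ is an injective map from its points to the $1$-spaces of $V$, which takes lines onto projective lines and whose image spans $V$. We write $\langle X\rangle_e$ for the span of the image of a point set $X$. If composing $e$ with $V\to V/R$ gives an embedding again, this is called the \emph{quotient} $e/R$. A hyperplane $\Pi$ of $V$ \emph{induces} the point set $\{x\mid e(x)\subseteq\Pi\}$.

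\paragraph{Chevalley groups}
Our references are \cite{Ca,St67}. Let $\Phi$ be an irreducible root system of rank at least $2$, with simple roots $\alpha_i$ ($i\in I$) numbered as in Bourbaki. Let $G$ be the universal Chevalley group of type $\Phi$ over a field $\FF$. It has root groups $U_\gamma=\{x_\gamma(t)\mid t\in\FF\}$, opposite unipotent groups $U^\pm$, a Borel group $B\ge U^+$ and a Weyl group $W$. Choose representatives $n_w$ for the elements $w\in W$, and put $n_\gamma=x_\gamma(1)x_{-\gamma}(-1)x_\gamma(1)$ and $n_i=n_{\alpha_i}$. We use the Bruhat decomposition in the form
\begin{equation}\label{eq:bruhat}
G=\bigcup_{w\in W}U^-n_wB .
\end{equation}

\paragraph{The Weyl module}
Fix a non-empty set $K\subseteq I$. Put $J=I-K$, and let $\lambda=\lambda_K=\sum_{k\in K}\lambda_k$ be the corresponding sum of fundamental weights. The stabilizer of $\lambda$ in $W$ is $W_J$.

Let $V(\lambda)_\FF=\FF\otimes_\ZZ\mfU_\ZZ v^+$, where $\mfU_\ZZ$ is the Kostant $\ZZ$-form and $v^+$ is a maximal vector of the irreducible complex module of highest weight $\lambda$. For $\gamma>0$ let $Y_\gamma^{(j)}\in\mfU_\ZZ$ be the divided powers of the root vector $Y_\gamma$ of $-\gamma$. Two standard facts will be used.
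\begin{itemize}
\item[(W1)] $V(\lambda)_\FF$ has finite dimension and is graded by weights $\mu\preceq\lambda$. The part of weight $\lambda$ is $\FF v^+$, and $B$ stabilizes it. The element $n_w$ takes weight $\mu$ to weight $w\mu$. For $u\in U^-$, the operator $1-u$ strictly lowers weights.
\item[(W2)] If $\gamma>0$ and $m=\langle\lambda,\gamma^\vee\rangle$, then
$$x_{-\gamma}(t)v^+=\sum_{j=0}^m t^j\,Y_\gamma^{(j)}v^+\qquad\text{and}\qquad Y_\gamma^{(m)}v^+=\pm n_\gamma v^+ .$$
\end{itemize}
In particular $P=BW_JB$ stabilizes $\FF v^+$, and
\begin{equation}\label{eq:line}
x_{-\alpha_k}(t)v^+=v^+\pm t\,n_kv^+\qquad(k\in K).
\end{equation}

Put $V=\FF Gv^+$; this is the module $V^0$ of \cite{Bl}. An \emph{irreducible $G$-module of highest weight $\lambda$} is an irreducible quotient of $V$. We shall prove that there is only one, denoted $L(\lambda)_\FF$. (The simple module of highest weight $\lambda$ for the algebraic group remains irreducible for $G$, see \cite{St63}, so this agrees with the usual notation.)

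\paragraph{Shadow spaces}
The \emph{$K$-shadow space} $\Gamma$ of the building $G/B$ has point set $G/P$. Its lines are the $G$-translates of the sets
$$\{x_{-\alpha_k}(t)P\mid t\in\FF\}\cup\{n_kP\}\qquad(k\in K).$$
Its \emph{Weyl embedding} in $V$ is $e=e_K\colon gP\mapsto\langle gv^+\rangle$.

\subsection{Main definitions}

\paragraph{Singular hyperplanes}
A \emph{dual point} is a flag of the type opposite to $K$. The group $G$ is transitive on dual points. The \emph{singular hyperplane} $H(x^*)$ consists of the points of $\Gamma$ that are not opposite to the dual point $x^*$.

Let $p^*$ be the dual point on the chamber $n_{w_0}B$, where $w_0$ is the longest element of $W$. The chambers opposite to $n_{w_0}B$ are the $uB$ with $u\in U^-$. Hence the complement of $H(p^*)$ is the \emph{big cell} $\{uP\mid u\in U^-\}$.

\paragraph{Polarized embeddings and the polar radical}
An embedding is \emph{polarized} if each singular hyperplane is induced by a hyperplane of the codomain. A polarized quotient $e/R$ is the \emph{minimal polarized embedding relative to $e$} if $R'\le R$ for every polarized quotient $e/R'$.

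We define the \emph{polar radical} $\cR_e$ to be the intersection of the hyperplanes of $V$ that induce singular hyperplanes. In \cite[\S1.2]{Bl} the polar radical is given by the formula
$$\cS_e=\bigcap_{x^*}\langle H(x^*)\rangle_e .$$
Clearly $\cS_e\le\cR_e$. Equality holds if each $\langle H(x^*)\rangle_e$ is a hyperplane of $V$, and that is the situation in which the proof in \cite[\S5.3]{Bl} takes place.

\subsection{Main results and organization of the paper}

The following is Blok's theorem on the Weyl embedding \cite[\S1.3]{Bl}, with two uniqueness statements added.

\begin{mainthm}\label{thm:main}
Let $\FF$ be any field and let $K\subseteq I$ be non-empty.
\begin{itemize}
\item[{\rm(a)}] The embedding $e=e_K$ is polarized. Each singular hyperplane is induced by exactly one hyperplane of $V$.
\item[{\rm(b)}] The minimal polarized embedding relative to $e$ exists and equals $e/\cR_e$. The polar radical $\cR_e$ is the only maximal $G$-submodule of $V$. Thus $V/\cR_e$ is the unique irreducible $G$-module $L(\lambda_K)_\FF$ of highest weight $\lambda_K$.
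\end{itemize}
\end{mainthm}

The next result compares the two descriptions of the polar radical.

\begin{mainprop}\label{prop:span}\
\begin{itemize}
\item[{\rm(a)}] We have $\cS_e=\cR_e$, except possibly when
\begin{itemize}
\item[{\rm(i)}] $G=G_2(\FF_3)$ and $K=I$, or
\item[{\rm(ii)}] $\FF=\FF_2$ and $K$ contains both nodes of a double bond.
\end{itemize}
\item[{\rm(b)}] If $G=B_4(\FF_2)$ and $K=\{1,3,4\}$, then $\cS_e\ne\cR_e$ and $V/\cS_e$ is reducible.
\end{itemize}
\end{mainprop}

The proof in \cite{Bl} uses that $H(p^*)$ is a maximal subspace of $\Gamma$. Cases (i) and (ii) are among those for which this is not asserted in \cite[\S1.3]{Bl}; note that $B_n(\FF_2)$ and $C_n(\FF_2)$ have the same building. So we recover the theorem with $\cS_e$ wherever that proof applies, and we obtain it with $\cR_e$ in all cases. By part (b), the version with $\cS_e$ does not hold in all cases. We do not determine for which other members of (i) and (ii) it fails.

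The idea of the proof is as follows. The coefficient of $v^+$ is a linear functional $f$ that vanishes exactly on the points outside the big cell. The big cell spans $V$, so a vector $v$ with $f(v)=1$ is obtained from $v^+$ by a unipotent operator in $\FF U^-$. Inverting that operator shows that $v$ generates $V$.

This argument fills Section~\ref{sec:core}. When $H(p^*)$ is a maximal subspace, it is the whole proof. Section~\ref{sec:minimal} removes the need for maximality by a computation in rank $2$. Section~\ref{sec:span} proves Proposition~\ref{prop:span}.

\paragraph{Earlier work}
Minimal polarized embeddings of dual polar spaces were constructed by Cardinali, De Bruyn and Pasini \cite{CDP}. Blok's proof for shadow spaces combines the contravariant form used by Wong \cite{Wo} with connectedness results from \cite{Ab,BB,Br}. Our $f$ is his functional $\beta(v^+,-)$.

The identity $\FF Gv^+=\FF U^-v^+$, and its use together with the unipotence of $U^-$, come from the work of Curtis \cite{Cu} and Richen \cite{Ri} on finite groups with a split BN-pair. We give direct proofs over any field. For finite groups, Sin \cite{Si} relates opposition to irreducible modules by means of the theory of Carter and Lusztig. Lemma~\ref{lem:generation} and its analogue over $\FF_2$ are forms of a known computation, see \cite{Ab,Ho}; we include proofs. We have not found Proposition~\ref{prop:unique} in this generality, or the example in Proposition~\ref{prop:span}(b), in the literature.

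\section{The big cell and the irreducible quotient}\label{sec:core}

For $v\in V$ let $f(v)$ be the coefficient of $v^+$ in the weight decomposition of $v$. By (W1) we have $f(uv)=f(v)$ for all $u\in U^-$. Put
$$R=\bigcap_{g\in G}g\ker f .$$
This is the largest $G$-submodule of $V$ inside $\ker f$.

\subsection{The Weyl embedding is polarized}

\begin{proposition}\label{prop:polarized}
For each $g\in G$, the hyperplane $g\ker f$ induces $H(gp^*)$.
\end{proposition}
\pf
We may take $g=1$. On the big cell we have $f(uv^+)=1$. By (\ref{eq:bruhat}), any other point is $un_wP$ with $u\in U^-$ and $w\notin W_J$. Since $n_wv^+$ has weight $w\lambda\ne\lambda$, we get $f(un_wv^+)=f(n_wv^+)=0$.
\qed

\begin{lemma}\label{lem:quotient}
Both $e$ and $e/R$ are polarized embeddings.
\end{lemma}
\pf
The image of $v^+$ in $V/R$ is non-zero. The stabilizer of the $1$-space it spans contains $P$, so it is a standard parabolic subgroup. It contains no $n_k$ with $k\in K$, because $f(n_kv^+)=0$. Therefore it equals $P$, and both maps are injective on points. They take lines onto lines by (\ref{eq:line}). They are polarized by Proposition~\ref{prop:polarized}, as $R\le g\ker f$ for all $g$.
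\qed

\subsection{The polarized quotient is irreducible}

\begin{lemma}\label{lem:cell}
The vectors $uv^+$, $u\in U^-$, span $V$.
\end{lemma}
\pf
Let $V'$ be their span. By (\ref{eq:bruhat}) it suffices to show that $n_wv^+\in V'$ for all $w$, and we use induction on the length of $w$. Write $w=w's_i$, where $s_i$ is a simple reflection and $w'$ is shorter than $w$. Then $w'\alpha_i>0$, and $n_wv^+$ is a multiple of $n_{w'}n_iv^+$.

If $i\in J$, this is a multiple of $n_{w'}v^+\in V'$. If $i\in K$, put $u=n_{w'}x_{-\alpha_i}(1)n_{w'}^{-1}$, which lies in $U_{-w'\alpha_i}\le U^-$. Then (\ref{eq:line}) gives $n_{w'}n_iv^+=\pm(u-1)n_{w'}v^+\in V'$.
\qed

\begin{proposition}\label{prop:maximal}
Every proper $G$-submodule of $V$ lies in $R$.
\end{proposition}
\pf
Let $M$ be a submodule that is not contained in $R$. Then $M$ contains a vector $v$ with $f(v)=1$. By Lemma~\ref{lem:cell}, $v=\sum c_uuv^+$, a finite sum over $u\in U^-$, and $\sum c_u=f(v)=1$. Hence
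$$v=(1-z)v^+,\qquad\text{where } z=\sum c_u(1-u).$$
The operator $z$ preserves $M$. It strictly lowers weights, so it is nilpotent. Thus $v^+=(1+z+z^2+\cdots)v\in M$, and $M=V$.
\qed

\begin{remark}\rm
If $H(p^*)$ is a maximal subspace of $\Gamma$, then $H(p^*)$ and one further point span $V$. Hence $\langle H(p^*)\rangle_e=\ker f$, so that $\cS_e=\cR_e=R$, and Proposition~\ref{prop:unique} below is immediate.
\end{remark}

\section{The minimal polarized embedding}\label{sec:minimal}

It remains to show that no hyperplane other than $\ker f$ induces $H(p^*)$. We use Chevalley's commutator formula (\cite[Theorem 5.2.2]{Ca}, \cite[\S3]{St67}). For independent roots $a,b$, the commutator of $x_a(t)$ and $x_b(s)$ is a product of elements $x_{ia+jb}(C_{ij}t^is^j)$ with $i,j\ge1$ and constant integers $C_{ij}$. Here $C_{i1}=\pm\binom{r+i}{i}$, where $r$ is the largest integer for which $b-ra$ is a root.

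\begin{lemma}\label{lem:generation}
Let $\FF\ne\FF_2$. Then $U^+$ is generated by the groups $U_{\alpha_i}$, $i\in I$, together with $U_{3\alpha_1+\alpha_2}$ if $G=G_2(\FF_3)$. The same holds for $U^-$ and the opposite roots.
\end{lemma}
\pf
A subgroup of a nilpotent group that maps onto the abelianization is the whole group. So let $\chi$ be a homomorphism from $U^+$ to an abelian group that kills the listed subgroups. We must show that all the additive maps $\chi_\gamma(t)=\chi(x_\gamma(t))$ vanish.

A non-simple positive root is a sum of two positive roots. It is therefore non-simple in the rank $2$ system formed by the roots in their plane. Let $\{a,b\}$ be the positive base of that system, with $a$ not longer than $b$. Apply $\chi$ to the commutator of $x_a(t)$ and $x_b(s/t)$, where $t\neq0$. In type $A_2$ we get $\chi_{a+b}=0$. In type $B_2$ we get
\begin{equation}\label{eq:B2}
\chi_{a+b}(\pm s)+\chi_{2a+b}(\pm ts)=0 .
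\end{equation}
In type $G_2$, first use the commutators $[U_b,U_{3a+b}]$, $[U_a,U_{2a+b}]$ and $[U_a,U_{a+b}]$. They give in turn $\chi_{3a+2b}=0$, $\chi_{3a+b}(3s)=0$ and $\chi_{2a+b}(2s)=0$. If the characteristic is not $3$, then $\chi_{3a+b}=0$ and we get (\ref{eq:B2}) again. In characteristic $3$ we have $\chi_{2a+b}=0$ and we get
\begin{equation}\label{eq:G2}
\chi_{a+b}(\pm s)+\chi_{3a+b}(\pm t^2s)=0 .
\end{equation}

The signs do not depend on $s$ or $t$. Subtracting two instances of (\ref{eq:B2}) with different values of $t$ gives $\chi_{2a+b}=0$, and then $\chi_{a+b}=0$. If $|\FF|>3$, two different values of $t^2$ deal with (\ref{eq:G2}) in the same way. If $\FF=\FF_3$, the second term of (\ref{eq:G2}) vanishes by assumption, and so does the first.
\qed

\begin{proposition}\label{prop:unique}
The only hyperplane of $V$ that induces $H(p^*)$ is $\ker f$.
\end{proposition}
\pf
Let $\phi$ be a linear functional that vanishes on $\langle H(p^*)\rangle_e$. Extend it to $V(\lambda)_\FF$, and put $\psi(u)=\phi(uv^+)$ for $u\in U^-$. By Lemma~\ref{lem:cell}, if $\psi$ is constant then $\phi$ is a multiple of $f$ on $V$.

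Let $\gamma>0$ and $m=\langle\lambda,\gamma^\vee\rangle$. If $m\ge1$, then $f(un_\gamma v^+)=0$, so $un_\gamma P\in H(p^*)$ and $\phi(un_\gamma v^+)=0$. This removes the top term in (W2). Thus, for every $u\in U^-$,
\begin{equation}\label{eq:degree}
t\mapsto\psi(ux_{-\gamma}(t))\ \text{ is a polynomial of degree at most }\max(m-1,0).
\end{equation}

Now suppose that $\ker\phi$ induces $H(p^*)$, so that $\psi$ has no zeros. Over $\FF_2$ this already makes $\psi$ constant. Otherwise use Lemma~\ref{lem:generation}. Every root listed there has $m\le2$, since $(3\alpha_1+\alpha_2)^\vee=\alpha_1^\vee+\alpha_2^\vee$. A polynomial of degree at most $1$ without zeros is constant. So $\psi$ is invariant under right multiplication by a set of generators of $U^-$, and hence constant.
\qed

\pf (of Theorem~\ref{thm:main})
Part (a) follows from Propositions~\ref{prop:polarized} and~\ref{prop:unique} and transitivity on dual points. In particular $\cR_e=R$. By Proposition~\ref{prop:maximal}, this is the only maximal submodule of $V$, and by Lemma~\ref{lem:quotient}, $e/R$ is a polarized embedding.

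Let $e/R'$ be any polarized quotient. A hyperplane of $V/R'$ that induces $H(gp^*)$ has as its preimage a hyperplane of $V$ that induces $H(gp^*)$. By (a), this preimage is $g\ker f$. Hence $R'\le R$.
\qed

\begin{remark}\rm
The contravariant form $\beta$ of \cite[\S5.2]{Bl} satisfies $\beta(gv^+,v)=f(g^\tau v)$, where $\tau$ is an anti-automorphism of $G$. So $\cR_e$ is also the radical of $\beta$ on $V$.
\end{remark}

\section{The span of a singular hyperplane}\label{sec:span}

In this section we prove Proposition~\ref{prop:span}. It is not needed for Theorem~\ref{thm:main}.

\subsection{When do the two radicals agree?}

\pf (of Proposition~\ref{prop:span}(a))
Suppose that $U^-$ is generated by the groups $U_{-\gamma}$ with $\gamma>0$ and $\langle\lambda,\gamma^\vee\rangle\le1$. By (\ref{eq:degree}), every functional that vanishes on $\langle H(p^*)\rangle_e$ is then a multiple of $f$. So $\langle H(p^*)\rangle_e=\ker f$ and $\cS_e=\cR_e$. For $\FF\ne\FF_2$, Lemma~\ref{lem:generation} shows that this applies outside case (i).

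Let $\FF=\FF_2$. Let $\chi$ be a homomorphism from $U^+$ to an abelian group that kills the $U_\gamma$ with $\langle\lambda,\gamma^\vee\rangle\le1$, and so all simple root groups. It suffices to show that $\chi$ is trivial. The relations in the proof of Lemma~\ref{lem:generation} still hold, and (\ref{eq:B2}) says that $\chi_{a+b}$ vanishes if and only if $\chi_{2a+b}$ does. In the simply laced case the relation of type $A_2$ is enough.

Suppose that a double bond joins the short simple root $a$ to the long simple root $b$. We have $(2a+b)^\vee=a^\vee+b^\vee$. So outside case (ii) we get $\chi_{2a+b}=0$, and hence $\chi_{a+b}=0$. The roots of a given length form a simply laced system. If $\chi$ vanishes on its positive base, then it vanishes on all positive roots of that length, by the relation of type $A_2$. It then vanishes on the remaining positive roots, by that relation or by (\ref{eq:B2}). Such a base is available in each type.
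\begin{itemize}
\item In $B_n$, the long roots have the base $\alpha_1,\dots,\alpha_{n-1},2a+b$.
\item In $C_n$, the short roots have the base $\alpha_1,\dots,\alpha_{n-1},a+b$.
\item In $F_4$, the long roots have the base $\alpha_1$, $\alpha_2$, $\alpha_2+2\alpha_3$, $\alpha_2+2\alpha_3+2\alpha_4$. The last three lie in the standard subsystem $C_3$, which has just been treated.
\end{itemize}

Finally let $G=G_2(\FF_2)$. If $K=\{1\}$, then $(\alpha_1+\alpha_2)^\vee=\alpha_1^\vee+3\alpha_2^\vee$ gives $\chi_{\alpha_1+\alpha_2}=0$, so $\chi$ is trivial. If $2\in K$, then $L(\lambda)_\FF$ has the same dimension as $V(\lambda)_\FF$, namely $14$ or $64$; see \cite{Lu,St63}. Hence $\cS_e\le\cR_e=0$.
\qed

\subsection{An example over $\FF_2$}

\pf (of Proposition~\ref{prop:span}(b))
Let $G=B_4(\FF_2)$ and $K=\{1,3,4\}$, and write $Y_i=Y_{\alpha_i}$. We construct a functional $\phi$ that vanishes on $\langle H(p^*)\rangle_e$ and a vector $r\in\cR_e$ with $\phi(r)=1$.

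We use the following observation twice. If a $\mfU_\ZZ$-stable lattice $A$ in a finite-dimensional complex module contains a maximal vector of weight $\mu$, then that vector generates a copy of the lattice defining $V(\mu)_\FF$. This gives a map $V(\mu)_\FF\to\FF\otimes A$ that commutes with $G$ and with $\mfU_\ZZ$.

The natural module $E=V(\lambda_1)_\FF$ has a basis of weight vectors $\epsilon_0,\epsilon_{\pm1},\dots,\epsilon_{\pm4}$, with dual basis $\xi_i$, such that $G$ preserves the quadratic form
$$Q=\xi_0^2+\sum_{i=1}^4\xi_i\xi_{-i}.$$
For $1\le i,j\le4$ we have $Y_i\epsilon_i=\epsilon_{i+1}$ if $i\le3$, $Y_4\epsilon_4=\epsilon_0$, and $Y_i\epsilon_j=0$ if $i\ne j$. We abbreviate $\epsilon_1\wedge\epsilon_2\wedge\epsilon_3$ to $\epsilon_{123}$, and so on.

Let $\Sigma=V(\lambda_4)_\FF$, with maximal vector $\sigma$, and let $f_4$ be the coefficient of $\sigma$. The observation gives a map
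$$\pi\colon V(\lambda)_\FF\to E\otimes\textstyle\bigwedge^3E\otimes\Sigma,\qquad v^+\mapsto\epsilon_1\otimes\epsilon_{123}\otimes\sigma .$$
Comparing weights, we see that $f=(\xi_1\otimes(\xi_1\wedge\xi_2\wedge\xi_3)\otimes f_4)\circ\pi$. Put
$$h=\xi_0+\xi_{-4},\qquad \phi=(\xi_1\otimes(h\wedge\xi_2\wedge\xi_3)\otimes f_4)\circ\pi,$$
$$r=Y_4(Y_1Y_2Y_3+Y_3Y_2Y_1)v^+ .$$

\medskip\noindent
\emph{Step 1: $\phi$ vanishes on $\langle H(p^*)\rangle_e$.}
Suppose that $f(gv^+)=0$ and $\phi(gv^+)\ne0$. Let $A_k$ be the totally singular space $g\langle\epsilon_1,\dots,\epsilon_k\rangle$.

Since $f_4(g\sigma)\ne0$, Proposition~\ref{prop:polarized} for the type set $\{4\}$ shows that $A_4=u\langle\epsilon_1,\dots,\epsilon_4\rangle$ for some $u\in U^-$. So $\xi_1,\dots,\xi_4$ are independent on $A_4$. Since also $\xi_1(g\epsilon_1)\ne0$, the factor of $f$ that vanishes is the middle one. So $A_3$ contains a vector $y\ne0$ killed by $\xi_1,\xi_2,\xi_3$, and then $\xi_4(y)=1$. As we are over $\FF_2$,
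$$0=Q(y)=\xi_0(y)^2+\xi_{-4}(y)=h(y).$$
Thus $h\wedge\xi_2\wedge\xi_3$ vanishes on $A_3$, contrary to $\phi(gv^+)\ne0$.

\medskip\noindent
\emph{Step 2: $r\in V$.}
Let $\rho=\lambda+\lambda_2=\lambda_I$. Then $V(\rho)_\FF$ is the Steinberg module of $G$, which is irreducible \cite{St63}. By Lemma~\ref{lem:cell}, it is spanned by the $U^-$-orbit of its maximal vector $v_\rho^+$.

Compose the map $V(\rho)_\FF\to V(\lambda)_\FF\otimes V(\lambda_2)_\FF$ with the functional that takes the coefficient of the maximal vector in the second factor. The composite takes $v_\rho^+$ to $v^+$ and commutes with $U^-$ and with each $Y_i$. Hence its image contains $r$ and is spanned by $U^-v^+$.

\medskip\noindent
\emph{Step 3: $r\in\cR_e$ and $\phi(r)=1$.}
Define the $G$-homomorphism $\kappa\colon\bigwedge^4E\to E\otimes\bigwedge^3E$ by
$$\kappa(y_1\wedge\dots\wedge y_4)=\sum_{i=1}^4y_i\otimes(y_1\wedge\dots\wedge\widehat{y_i}\wedge\dots\wedge y_4).$$
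It commutes with the $Y_i$. For a linear form $\xi$ and an alternating $3$-form $\omega$ we have $(\xi\otimes\omega)\circ\kappa=\xi\wedge\omega$. Put $M=\kappa(\bigwedge^4E)\otimes\Sigma$. Since $\xi_1\wedge\xi_1=0$, the submodule $V\cap\pi^{-1}(M)$ lies in $\ker f$, and hence in $\cR_e$.

The operators $Y_1,Y_2,Y_3$ kill $\sigma$, and
\begin{align*}
Y_1Y_2Y_3(\epsilon_1\otimes\epsilon_{123})&=\epsilon_1\otimes\epsilon_{234}+\epsilon_2\otimes\epsilon_{134},\\
Y_3Y_2Y_1(\epsilon_1\otimes\epsilon_{123})&=\epsilon_3\otimes\epsilon_{124}+\epsilon_4\otimes\epsilon_{123}.
\end{align*}
These add up to $\kappa(\epsilon_{1234})$. Therefore
$$\pi(r)=\kappa(\epsilon_{1230})\otimes\sigma+\kappa(\epsilon_{1234})\otimes Y_4\sigma\in M .$$
So $r\in\cR_e$, and $\phi(r)=(\xi_1\wedge h\wedge\xi_2\wedge\xi_3)(\epsilon_{1230})=1$.

\medskip
By Step 1 we have $r\notin\cS_e$. Thus $\cR_e/\cS_e$ is a non-zero proper submodule of $V/\cS_e$.
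\qed

\end{document}
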